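# Counting Parametric Shortest Paths in Graphs of Low Treewidth and Pathwidth

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how often a shortest path can change when the arc weights of a graph of low width vary linearly with a parameter. On directed graphs with $n$ vertices and treewidth $w$, the distance between two vertices has at most $n^{\log_2 w+\mathcal{O}(\sqrt{\log w})}$ linear pieces. We show that the leading term of this exponent is optimal, so no bound of the form $f(w)\,n^{\mathcal{O}(1)}$ exists. Both results carry over to time-dependent shortest paths, for which the best known exponent was $\mathcal{O}(\log^2 w)$. In addition, we prove that pathwidth behaves quite differently: for every fixed pathwidth and every $\varepsilon>0$, the parametric distance has only $\mathcal{O}(n^{1+\varepsilon})$ pieces. This last bound applies to every additive dynamic program with a bounded number of states per stage.

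## 1. Introduction

Shortest paths often have to be found for a whole range of inputs at once. In the *parametric* shortest path problem, each arc weight is an affine function of a parameter $\lambda$. This problem arises when two objectives are traded off, in stochastic route planning (Nikolova, Kelner, Brand, & Mitzenmacher, 2006), and in inference for hidden Markov models (Pachter & Sturmfels, 2004). In the related *time-dependent* problem, the travel time along an arc depends on the moment at which it is entered. In both cases the answer is a piecewise linear function, and its number of pieces governs the cost of computing and storing it.

On general graphs with $n$ vertices, this number is $n^{\Theta(\log n)}$ in the worst case (Gusfield, 1980; Carstensen, 1983; Foschini, Hershberger, & Suri, 2014), and planarity does not help (Gajjar & Radhakrishnan, 2019). On graphs of constant treewidth $w$ it is polynomial (Fernández-Baca & Slutzki, 1994). The best bound we know of is $n^{\mathcal{O}(\log^2 w)}$, due to Borradaile and Schild (2017). This leaves open what the right exponent is, and whether it has to grow with $w$ at all.

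In this paper we answer both questions (in Section 3). We prove an upper bound of $n^{\log w+\mathcal{O}(\sqrt{\log w})}$ and, for $n\ge w^2$, a lower bound of $(n/w)^{\log w-\log\log w-\mathcal{O}(1)}$. All logarithms are to base 2. The optimal exponent for treewidth $w$ is thus $(1+o(1))\log w$.

We also determine the exponent of the parametric problem for pathwidth (in Section 4). For a graph consisting of $\ell$ layers of $w$ vertices, the classical halving argument gives an exponent of about $\log w$ as well. We show that the true exponent is 1, whatever the value of $w$.

Below, we first introduce the two problems and the tools we need, after which we treat the two width measures in turn.

## 2. Preliminaries

Throughout, $G=\langle V,E\rangle$ is a directed graph with $n$ vertices and without loops or parallel arcs, and $t\ne s$ is a vertex reachable from the vertex $s$. Width and connected components refer to the underlying undirected graph.

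### 2.1 Parametric and Time-Dependent Paths

In the parametric problem, arc $e$ has weight $a_e+b_e\lambda$, where $\lambda$ ranges over an interval on which no cycle is negative. The distance $d_{st}(\lambda)$ is concave and piecewise linear. A *piece* is a maximal interval on which it is affine.

In the time-dependent problem, entering arc $e$ at time $\tau\ge0$ means leaving it at time $f_e(\tau)\ge\tau$. Each $f_e$ is continuous, non-decreasing and piecewise linear, and $K$ denotes the total number of breakpoints of these functions. We write $f_{st}(\tau)$ for the earliest arrival at $t$ when leaving $s$ at time $\tau$.

### 2.2 Width and Separators

**Definition 1.** *A* tree decomposition *of $G$ is a tree whose nodes carry subsets of $V$, called bags, such that both ends of every arc share a bag and the bags containing any given vertex form a non-empty subtree. Its width is the largest bag size minus one. The* treewidth *of $G$ is the least width of a tree decomposition. The* pathwidth *is the least width when the tree must be a path.*

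We use the following known property (Robertson & Seymour, 1986).

**Proposition 1.** *Let $G$ have treewidth at most $w$, let $Z\subseteq V$, and let $R\ge2$ be an integer. There is a set $S\subseteq Z$ with $|S|\le R(w+1)$ such that every component of the graph induced on $Z\setminus S$ has at most $|Z|/R$ vertices.*

*Proof.* Root a tree decomposition of the graph induced on $Z$. While more than $|Z|/R$ vertices remain, take a lowest node whose subtree contains more than $|Z|/R$ remaining vertices, add its bag to $S$, and delete all vertices of that subtree. There are fewer than $R$ rounds. Each component either remains at the end, or is deleted in a single round and lies in the subtree of one child of the chosen node. □

### 2.3 Path Expressions

**Definition 2.** *A $u$–$v$* expression *is an arc from $u$ to $v$, a union of $u$–$v$ expressions, or the concatenation of a $u$–$z$ expression and a $z$–$v$ expression. It describes a set of walks from $u$ to $v$. Its* size *is the number of occurrences of arcs in it, and it is* complete *if it describes every simple path from $u$ to $v$.*

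**Proposition 2.** *If there is a complete $s$–$t$ expression of size $N$, then $d_{st}$ has at most $N$ pieces and $f_{st}$ has at most $(K+1)N$ pieces.*

*Proof.* Consider concave piecewise linear functions with $p$ and $q$ pieces. Their minimum and their sum are concave and have at most $p+q$ pieces. If both are non-decreasing, the same holds for their composition. Evaluating the expression with minima and sums yields $d_{st}$, which proves the first claim.

For each breakpoint $\theta$ of an arc $(u,v)$, cut the axis of departure times at one point where $f_{su}$ equals $\theta$, if there is one. This gives at most $K+1$ intervals. On each of them, $f_{su}$ stays within one piece of $f_{(u,v)}$, for every arc with reachable tail $u$. Replace each arc function by the affine extension of that piece.

These extensions are non-decreasing. So, for departures in the interval, induction along a walk shows that it still reaches each vertex $v$ no earlier than $f_{sv}$. Equality holds along the paths of an earliest-arrival tree, which are simple. Evaluating the expression with minima and compositions therefore yields $f_{st}$ on the interval. □

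## 3. Graphs of Low Treewidth

In this section, we first construct a small complete expression. We then show that its size is close to optimal.

### 3.1 The Upper Bound

We fix $R\ge2$ and dissect $G$ into a tree of *regions*. The root is $V$. A region $Z$ has a separator $S_Z$ as in Proposition 1, and its children are the components of $Z\setminus S_Z$. Let $h(Z)\ge1$ be the number of levels, and $c(Z)$ the number of regions, in the subtree rooted at $Z$.

The idea is to eliminate the regions from the bottom up, summarising the paths through each of them by an expression. Splitting a path at a separator vertex multiplies the size by roughly $Rw$. Algorithm 1 therefore makes all levels share a single budget $k$ of nested splits. Terms that describe no walk are dropped.

---

**Algorithm 1:** Express$(Z,k,u,v)$

Return the union of:

1. the arc $(u,v)$, if it exists;
2. Express$(Z',k,u,v)$, for each child $Z'$ of $Z$;
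3. if $k\ge1$, the concatenation of Express$(Z,k-1,u,z)$ and Express$(Z,k-1,z,v)$, for each $z\in S_Z$.

---

Lemmas 3 and 4 bound the size of the result and the budget needed; together they give Theorem 5.

**Lemma 3.** *Express$(Z,k,u,v)$ has size at most $c(Z)\,2^{h(Z)}\,(4R(w+1))^k$.*

*Proof.* We use induction on $h(Z)+k$. The children's subtrees contain $c(Z)-1$ regions in total and have at most $h(Z)-1$ levels, so lines 1 and 2 contribute at most half the stated bound. Line 3 contributes at most $2R(w+1)$ times the bound for $k-1$, which is the other half. □

**Lemma 4.** *Let $P$ be a simple path from $u$ to $v$ with $\ell\ge1$ arcs and all internal vertices in $Z$. If $k\ge\lceil\log\ell\rceil+2h(Z)$, then Express$(Z,k,u,v)$ describes $P$.*

*Proof.* Note that increasing $k$ only adds walks. We use induction on $h=h(Z)$.

Cut $P$ at its internal vertices in $S_Z$ into segments with $\ell_1,\ell_2,\dots$ arcs, and put $k_i=\lceil\log\ell_i\rceil+2h-2$. Each segment is an arc or has all its internal vertices in one child of $Z$. By lines 1 and 2 and induction, segment $i$ is therefore described in $Z$ with budget $k_i$. Moreover,
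$$\sum_i2^{k_i}\le2\ell\cdot2^{2h-2}\le2^{k-1}.$$

Place disjoint half-open intervals of lengths $2^{k_1},2^{k_2},\dots$ on $[0,\infty)$ in this order, starting each at the first available multiple of its length. The gap before an interval is shorter than the interval itself, so all of them fit into $[0,2^k)$.

Consider a dyadic interval of length $2^j$ that contains at least one placed interval. We claim that the concatenation of the segments placed in it is described in $Z$ with budget $j$. This is clear if it is itself a placed interval. Otherwise, every placed interval in it lies in one of its halves, and the claim follows by induction on $j$, using line 3 if both halves are occupied. The case $j=k$ is the lemma. □

**Theorem 5.** *If $G$ has treewidth at most $w$, with $2\le w<n$, then $d_{st}$ has at most $n^{\log w+\mathcal{O}(\sqrt{\log w})}$ pieces, and $f_{st}$ has at most $K+1$ times that many.*

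*Proof.* Take $R=2^{\lceil\sqrt{\log w}\rceil}$. Then $H=h(V)\le1+\log n/\sqrt{\log w}$ and $c(V)\le nH$. By Lemma 4, Express$(V,k,s,t)$ is complete for $k=\lceil\log n\rceil+2H$. By Lemma 3, the logarithm of its size is at most
$$\log(nH)+H+k(\log w+\log R+3)=\bigl(\log w+\mathcal{O}(\sqrt{\log w})\bigr)\log n.$$
Now apply Proposition 2. □

### 3.2 A Graph That Reads Digits

For the lower bound, we first ignore treewidth and build a graph whose shortest path spells out the digits of $\lambda$. Fix integers $b\ge2$ and $m\ge1$. For $\lambda\in\{0,\dots,b^m-1\}$, let $p_h=\lfloor\lambda/b^{m-h}\rfloor$ be the number formed by the first $h$ digits in base $b$. Let $r_h=p_h-bp_{h-1}$ be the $h$th digit, with $r_0=0$.

**Definition 3.** *A* reader *has a height $h$ and a direction $\sigma=\pm1$. It consists of columns, each having one vertex for every integer, called a* lane. *A reader of height 0 is a single column. A reader of height $h\ge1$ consists of three consecutive parts:*

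- *a reader $T'$ of height $h-1$ and direction $\sigma$;*
- *a* link*, with an arc from lane $x$ to lane $x+\sigma r$ for all $x$ and all $0\le r<b$;*
- *a reader $T''$ of height $h-1$ and direction $-\sigma$.*

*The* designated path *for $\lambda$ from a given lane takes $r=r_j$ in every link of height $j$.*

The lane changes of the designated path in $T'$ and $T''$ cancel. By induction, it therefore leads from lane $i$ to lane $i+\sigma r_h$. We now choose weights that make it the shortest path and make its weight reveal $p_h$.

**Lemma 6.** *For all $0\le h\le m$, $\sigma=\pm1$, $a\in\mathbb{R}$, $M>0$ and $\Lambda\ge0$, the reader of height $h$ and direction $\sigma$ has affine weights with the following property. For each $\lambda\in\{0,\dots,b^m-1\}$ there is a number $c$ such that, from every lane $i$ with $|i|\le\Lambda$, the designated path has weight $c+a\,i\,p_h$, and every other path to the last column is heavier by at least $M$.*

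*Proof.* The case $h=0$ is trivial, since $p_0=0$. For $h\ge1$, all lanes that can be reached have absolute value at most $\Lambda'=\Lambda+b2^h$. Put
$$\mu=\frac{\lambda+1/2}{b^{m-h}}-\frac12,\qquad\eta=\frac1{2b^{m-h}}.$$
Then $\mu$ is affine in $\lambda$, and $|\mu-p_h|\le\frac12-\eta$. We choose the weights in the following order.

1. Take $A$ with $2\eta A\ge M+|a|\Lambda'b$. The link arc from $x$ to $x+\sigma r$ gets weight $A(r^2-2r\mu)+axr$.
2. Weight $T''$ by induction, with parameters $a''=2\sigma Ab$, $M$ and $\Lambda'$.
3. Let $\Gamma$ bound the absolute weight of every path across the link and $T''$ from a lane $x$ with $|x|\le\Lambda'$, for all the values of $\lambda$ considered. Weight $T'$ by induction, with parameters $ab-a''$, $M+2\Gamma$ and $\Lambda$.

A path that deviates in $T'$ loses at least $M+2\Gamma$ there and regains at most $2\Gamma$ afterwards. We may thus assume that it reaches the link in lane $x=i+\sigma r_{h-1}$. Whichever $r$ it takes, deviating in $T''$ costs at least $M$ extra. If it does not deviate there, its weight is
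$$c'+(ab-a'')\,i\,p_{h-1}+A(r^2-2r\mu)+axr+c''+a''(x+\sigma r)\,p_{h-1}.$$
With $\nu=\mu-bp_{h-1}$, this equals
$$c_1+ab\,i\,p_{h-1}+A(r-\nu)^2+axr,$$
where $c_1$ depends on neither $i$ nor $r$.

We have $|\nu-r_h|\le\frac12-\eta$. So any $r\ne r_h$ increases $A(r-\nu)^2$ by at least $2\eta A$, while changing $axr$ by at most $|a|\Lambda'b$. It thus costs at least $M$ extra. Finally, for $r=r_h$ the coefficient of $i$ is $abp_{h-1}+ar_h=ap_h$. □

### 3.3 Reducing the Treewidth

Every level of a reader needs a few more lanes than the level above it. To keep the width bounded, we divide the lanes between two separate copies whenever there are too many.

Fix an integer $B\ge2b$. Algorithm 2 receives a reader $T$ of direction $\sigma$ and two sets of existing vertices. The set $P$ represents an interval $I$ of lanes in the first column of $T$, with $B\le|I|<2B$. The set $Q$ represents some lanes in its last column.

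---

**Algorithm 2:** Unfold$(T,P,Q)$

1. If $T$ has height 1, copy all its arcs whose ends are represented in $P$ and $Q$, and return.
2. Create vertex sets $U$ for the lanes $I+\sigma\{0,\dots,b-1\}$ and $W$ for the lanes $I+\sigma\{0,\dots,2b-2\}$.
3. Copy the link arcs from $U$ to $W$.
4. Call Unfold$(T',P,U)$.
5. If $|W|<2B$, call Unfold$(T'',W,Q)$. Otherwise, split $W$ into two intervals $W_1,W_2$ whose sizes differ by at most one, and call Unfold$(T'',W_1,Q)$ and Unfold$(T'',W_2,Q)$.

---

Since $B\le|W|<3B$, the recursive calls meet the condition on $I$.

We apply the algorithm to the reader of Lemma 6 with $h=m$, $\sigma=M=1$ and $a=\Lambda=0$. Here $P$ represents the lanes $0,\dots,B-1$ and $Q$ represents the lanes $0,\dots,b-1$. We let $s$ be lane 0 of $P$, and join $Q$ to a new vertex $t$ by arcs of weight zero.

**Lemma 7.** *The resulting acyclic graph has treewidth less than $10B$ and at most $3B\gamma^m$ vertices, where $\gamma=2+2b/B$. Its distance $d_{st}$ has at least $b^m$ pieces.*

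*Proof.* Give each call the bag $P\cup Q\cup U\cup W$, and add $t$ to the bag of the first call. Vertices are only passed from a call to its children, so the recursion tree is a tree decomposition. We have $|P|<2B$, $|U|<2.5B$, $|Q|<2.5B$ and $|W|<3B$, so no bag has more than $10B$ vertices.

The sets $P$ of the children of a call have total size $2|P|+2b-2\le\gamma|P|$. A call of height at least 2 creates at most $3.5|P|$ vertices. Hence there are at most $2B+3.5B\sum_{j=0}^{m-2}\gamma^j\le3B\gamma^m$ vertices.

Apart from its last arc, every $s$–$t$ path is a copy of a path of the reader from lane 0. Conversely, by induction on the height, a call copies the designated path from every lane $i\in I$ for which $Q$ represents lane $i+\sigma r_h$. So all $b^m$ designated paths from lane 0 are present. By Lemma 6, each is strictly lighter at its own value of $\lambda$ than every other path of the reader from lane 0. They therefore give $b^m$ distinct pieces. □

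**Theorem 8.** *For all sufficiently large $w$ and all $n\ge w^2$, there is an acyclic graph with $n$ vertices and treewidth at most $w$ in which $d_{st}$ has at least*
$$(n/w)^{\log w-\log\log w-\mathcal{O}(1)}$$
*pieces. The same holds for $f_{st}$, even with $K=0$.*

*Proof.* Take $B=\lfloor w/10\rfloor$, $b=\lfloor B/\log w\rfloor$ and $m=\lfloor\log(n/3B)/\log\gamma\rfloor$, and pad the graph of Lemma 7 with isolated vertices. Since $b\le n/w$ and $\log\gamma\le1+2/\log w$, we have
$$b^m\ge(n/w)^{\log b/\log\gamma-1}\ge(n/w)^{\log b-3}.$$
As $\log b=\log w-\log\log w-\mathcal{O}(1)$, this proves the first claim.

All $s$–$t$ paths have the same number of arcs. We may therefore add a common multiple of $1+\lambda$ to all weights, making all $a_e$ and $b_e$ positive. Now set $f_e(\tau)=\tau+\delta(a_e+b_e\tau)$. The arrival time along a path is affine in $\tau$. On $[0,b^m]$ it equals $\tau$, plus $\delta$ times the weight of the path at $\lambda=\tau$, plus $\mathcal{O}(\delta^2)$. For small $\delta>0$, the strict inequalities used in Lemma 7 persist. □

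## 4. Graphs of Low Pathwidth

The graph of Section 3.3 places copies side by side at every level of the recursion. In this section we show that, without such branching, the number of pieces is almost linear. The main work concerns the following graphs.

**Definition 4.** *A* trellis *of width $w$ and length $\ell$ has layers $0,\dots,\ell$ of at most $w$ vertices each, and arcs only from a layer to the next. A* section *is the part of a trellis between two of its layers.*

A sufficiently small perturbation of the weights does not decrease the number of pieces. We may thus assume that distinct sets of arcs have distinct weight functions. From here on, we disregard the finitely many values of $\lambda$ at which two sets of arcs have equal weight.

### 4.1 Geodesics and Rank

**Definition 5.** *A* geodesic *of a section at $\lambda$ is a shortest path from a given vertex of its first layer to a given vertex of its last layer. The* configuration *of the section is the set of all its geodesics, of which there are at most $w^2$. Its* rank *is the least number of vertices that these geodesics use in any one layer.*

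Subpaths of geodesics are geodesics, so shortening a section cannot lower its rank. Since shortest paths are unique, two geodesics that meet in two layers agree between them.

We call the set of values of $\lambda$ at which an object occurs its *lifetime*. The lifetime of a geodesic is defined by linear inequalities, so it is an interval. The same then holds for a configuration. In particular, as $\lambda$ increases, each new configuration contains a geodesic not seen before.

**Lemma 9.** *Let $\mathcal{P}$ be a set of paths across a section, each of which is a geodesic at some $\lambda$. Cut the section into $r$ parts, and let $\mathcal{P}_i$ be the set of restrictions of these paths to part $i$. Then $|\mathcal{P}|\le w^{r-1}\sum_i|\mathcal{P}_i|$.*

*Proof.* Fix one vertex in each of the $r+1$ boundary layers, and order the paths of $\mathcal{P}$ through these vertices by lifetime. A restriction that has been replaced never returns, so each path has a restriction that no earlier one has. Sum over all choices of vertices. Each member of $\mathcal{P}_i$ is counted at most $w^{r-1}$ times. □

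Fix $w$, and let $g_k(\ell)$ be the largest number of configurations of rank at least $k$ that a trellis of width $w$ and length $\ell$ can have. Then $g_k(1)\le1$ and $g_{w+1}(\ell)=0$. Our aim is a recurrence in which $g_k$ grows almost linearly, apart from a contribution of $g_{k+1}$.

### 4.2 Canonical Linkages

Fix $1\le k\le w$, and a trellis $Y$ divided into $\rho$ *blocks* of length $\ell$. We call $\lambda$ *good* if $Y$ has rank at least $k$ there. All notions in the next definition refer to a given $\lambda$.

**Definition 6.** *A block is* thin *if its rank is $k$, and* thick *if its rank is larger. The* neck *of a thin block is the set of vertices used by its geodesics in the first layer where they use exactly $k$. A* run *is a non-empty sequence of consecutive thick blocks. If two thin blocks are adjacent or separated by a run, the section between their necks is a* span.

*A path across a span is* admissible *if it consists of a final part of a geodesic of the left block, a geodesic of the run (if there is one), and an initial part of a geodesic of the right block. A* linkage *is a set of $k$ vertex-disjoint admissible paths. The lightest linkage, if there is any, is* canonical. *A path across $Y$ is* regular *on the span if it follows a path of the canonical linkage there.*

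At a good $\lambda$, every block is thin or thick. The geodesics of $Y$ must pass through every neck, and they use all $k$ of its vertices. This leaves them very little freedom.

**Lemma 10.** *At a good $\lambda$, each geodesic of $Y$ is irregular on at most $q_0=(w^4+1)\,w!$ spans.*

*Proof.* Two geodesics of $Y$ merge at most once and separate at most once. Call a span *clean* if no two of them merge or separate in it. At most $w^4$ spans are not clean, so the clean spans form at most $w^4+1$ sequences of consecutive spans.

On a clean span, any two geodesics of $Y$ are equal or disjoint. Their restrictions are admissible and use the whole neck. They therefore form a linkage, which we call the *actual* one. It suffices to show that in each sequence, the actual and the canonical linkage differ on fewer than $k!$ spans.

Let the necks of the sequence be $S_0,S_1,\dots$. Following the actual linkages gives bijections $\alpha_j:S_0\to S_j$, and following the canonical ones gives bijections $\kappa_j:S_0\to S_j$. Suppose the linkages differ on $k!$ spans. Consider the permutations $\kappa_j^{-1}\alpha_j$ of $S_0$ for $j=0$ and for the right ends of these spans. Two of these $k!+1$ permutations coincide, say those for $i<j$.

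Between $S_i$ and $S_j$, the two systems of paths then join the same pairs of vertices. The canonical system is strictly lighter in total, because the linkages differ on at least one span in between. But every actual path is part of a geodesic of $Y$, and so is a shortest path: a contradiction. □

We next show that regular paths are few. For a sequence $I$ of consecutive blocks, say that a span is *inside* $I$ if both its thin blocks belong to $I$. Let $\mathcal{P}(I,q)$ be the set of restrictions to $I$ of the paths that, at some good $\lambda$, are geodesics of $Y$ and are irregular on at most $q$ spans inside $I$.

**Lemma 11.** *There are constants $C=C(w)\ge w^2$ and $F=F(w,\rho)$ such that, with $N=g_k(\ell)+Fg_{k+1}(\ell)$, every sequence $I$ of $j\ge1$ blocks satisfies $|\mathcal{P}(I,0)|\le CjN$.*

*Proof.* We may assume that a good $\lambda$ exists, so $N\ge1$. We count four kinds of objects within $I$, over all $\lambda$. Each has an interval as its lifetime.

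(a) *Configurations of rank at least $k$ of a block.* There are at most $jg_k(\ell)$ of these.

(b) *Run states*, each consisting of a run, the configurations of its blocks, and the configuration of the run itself. A run has at most $\rho^2$ possible positions. For each position, the tuple of block configurations takes at most $\rho g_{k+1}(\ell)$ values, because each new tuple contains a new configuration of a thick block. Given the tuple, a geodesic of the run is determined by its vertices on the block boundaries. So there are at most $Fg_{k+1}(\ell)$ run states, where $F=\rho^3\,2^{w^{\rho+1}}$.

(c) *Span states*, each consisting of the configurations of the two thin blocks of a span and the state of the run between them, if any. Charge a span state to a component whose lifetime begins last. The span state is alive just after that beginning. At any one $\lambda$, a thin block bounds at most two spans, and a run separates the blocks of at most one. So there are at most $2jg_k(\ell)+Fg_{k+1}(\ell)\le2jN$ span states.

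(d) *Span states together with a canonical linkage.* A span state determines the admissible paths, of which there are at most $w^6$. It therefore gives at most $2^{w^6}$ such objects.

The ends of all these lifetimes cut the $\lambda$-axis into at most $C'jN$ intervals, where $C'$ depends only on $w$. Consider one that contains a good $\lambda$. On it, the block configurations, run states and canonical linkages within $I$ are all fixed.

If $I$ has no thin block, it is a run, and a geodesic is determined by its two ends. Otherwise, specify the vertices of the path at both ends of $I$, of its first thin block and of its last thin block. These determine the path up to the first neck and from the last neck onwards. In between, the path follows canonical linkages, so it is determined there as well. Each interval thus contributes at most $w^6$ paths. □

### 4.3 Counting All Geodesics

It remains to account for the irregular spans. Guessing all their positions would cost a large power of $\rho$, so we locate them recursively instead.

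**Lemma 12.** *For every $\varepsilon>0$ there is a $\rho=\rho(w,\varepsilon)\ge2$ such that, for all $\ell\ge1$ and $1\le k\le w$,*
$$g_k(\rho\ell)\le\rho^{1+\varepsilon}\bigl(g_k(\ell)+Fg_{k+1}(\ell)\bigr).$$

*Proof.* Choose an integer $\beta\ge2$ with $2w^2\le\beta^{\varepsilon/2}$, and put $D=2\beta+w^\beta$. Then choose $L\ge1$ with $CD^{q_0}\le\beta^{L\varepsilon/2}$, and let $\rho=\beta^L$. This is possible because $C$ and $q_0$ do not depend on $\rho$.

Arrange the blocks as the leaves of a complete $\beta$-ary tree. Let $M(i,q)$ be the maximum of $|\mathcal{P}(I,q)|$ over the nodes $I$ that consist of $\beta^i$ blocks. We claim that
$$M(i,q)\le D^q\,(2\beta w^2)^i\,CN.$$
For $q=0$ this follows from Lemma 11. It also does for $i=0$, since no span lies inside a single block.

Now let $i,q\ge1$, and consider a path in $\mathcal{P}(I,q)$. If one child $J$ of $I$ contains all its irregular spans inside $I$, we cut $I$ into $J$ and the parts to its left and right. Lemma 11 applies to these two parts. Otherwise, each child contains at most $q-1$ of these spans, and we cut $I$ into its $\beta$ children. Applying Lemma 9 to each of the $\beta$ choices of $J$, and to the remaining case, gives
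$$M(i,q)\le\beta w^2\,M(i-1,q)+2\beta w^2\,\beta^iCN+\beta w^\beta\,M(i-1,q-1).$$
After division by $(2\beta w^2)^iCN$, the three terms are by induction at most $\frac12D^q$, $\beta$ and $\frac12w^\beta D^{q-1}$. Their sum is at most $D^q$, which proves the claim.

By Lemma 10, every geodesic of $Y$ at a good $\lambda$ lies in $\mathcal{P}(Y,q_0)$. Each configuration of rank at least $k$ contributes a new one. The number of these configurations is therefore at most
$$M(L,q_0)\le CD^{q_0}(2w^2)^L\rho N\le\rho^{1+\varepsilon}N.\qquad\square$$

We can now prove the main theorem of this section.

**Theorem 13.** *Fix $w$ and $\varepsilon>0$. In a trellis of width $w$ and length $\ell$, the distance from a vertex of the first layer to a vertex of the last layer has $\mathcal{O}(\ell^{1+\varepsilon})$ pieces.*

*Proof.* Apply Lemma 12 with $\varepsilon/2$. Since $g_k(1)\le1$ and $g_{w+1}=0$, induction on $j$ gives
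$$g_k(\rho^j)\le\rho^{(1+\varepsilon/2)j}\,(1+jF)^{w-k}.$$
Append a path of zero weight to the target, so that the length becomes $\rho^j<\rho\ell$. The number of pieces is at most $g_1(\rho^j)$, which is $\mathcal{O}(\ell^{1+\varepsilon})$. □

**Corollary 14.** *Fix $w$ and $\varepsilon>0$. If $G$ has pathwidth at most $w$, then $d_{st}$ has $\mathcal{O}(n^{1+\varepsilon})$ pieces.*

*Proof.* Consider the arc sets in which all in- and out-degrees are at most one, and out-degree minus in-degree is $1$ at $s$, $-1$ at $t$, and $0$ elsewhere. These are the unions of an $s$–$t$ path with disjoint cycles, so the lightest of them has weight $d_{st}$.

Order the at most $2wn$ arcs by the first bag containing both ends. After any prefix of this order, the vertices incident with both a processed and an unprocessed arc lie in one bag. Form a trellis whose $i$th layer consists of the possible in- and out-degrees of these vertices after $i$ arcs. Its transitions take or skip the next arc, at the corresponding weight, and check the degrees of each vertex when its last arc is processed.

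Paths across this trellis correspond to the arc sets above. After subdividing the transitions to remove parallel arcs, it has width at most $2\cdot4^{w+1}$ and length at most $4wn$. Theorem 13 applies. □

The exponent 1 is optimal: a chain of two-way choices that switch at distinct values of $\lambda$ has pathwidth 2 and $\Omega(n)$ pieces. Note also that the last proof uses only a dynamic program with a bounded number of states and transitions per stage. The same bound thus holds for parametric matchings, cuts and independent sets on graphs of fixed pathwidth, and for Viterbi paths with a fixed number of states and log-weights affine in $\lambda$.

## 5. Related Work

The upper bound for general graphs is due to Gusfield (1980) and rests on halving paths. That the size of an expression bounds the number of pieces is, in the language of monotone formulas, an observation of Hrubeš and Yehudayoff (2021). The translations between the parametric and time-dependent problems in Proposition 2 and Theorem 8 follow Foschini et al. (2014).

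Borradaile and Schild (2017) obtain their bound by eliminating vertices along separators. Algorithm 1 likewise follows a nested dissection (George, 1973). The saving comes from sharing one halving budget among all levels, and the placement of intervals in Lemma 4 is the idea behind the alphabetic codes of Gilbert and Moore (1959).

The lower bound of Carstensen (1983) was simplified by Mulmuley and Shah (2001) and made planar by Gajjar and Radhakrishnan (2019). From this line of work we take the idea of selecting one digit per level by a shift between parallel paths. The latter constructions use three recursive copies per level, and their width grows with the number of levels. Lemma 6 needs only two copies, which gives the sharp constant, and Algorithm 2 keeps the treewidth fixed.

For narrow graphs, Gajjar and Radhakrishnan give a near-linear bound for directed grids with a constant number of rows. We are not aware of such a bound for arbitrary trellises. Our induction on rank resembles the use of ranks of matrix products in semigroup theory, as in the factorisation forests of Simon (1990), though we use no result from that area.

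## 6. Conclusions and Future Work

In this paper we showed that the worst-case number of pieces of a parametric distance has (i) exponent $(1+o(1))\log w$ on graphs of treewidth $w$, also for time-dependent arc functions; and (ii) exponent 1 on graphs of any fixed pathwidth. All pieces of a parametric distance can be found with a constant number of shortest path computations per piece (Eisner & Severance, 1976), so the parametric upper bounds also yield algorithms.

Some questions remain. For treewidth, the second-order term of the exponent lies between $-\log\log w-\mathcal{O}(1)$ and $\mathcal{O}(\sqrt{\log w})$. For pathwidth, our constants are very large, and we do not know whether the factor $n^\varepsilon$ can be replaced by a power of $\log n$. Finally, Lemma 10 adds up the weights of different paths, which has no direct counterpart for arrival times. Whether Corollary 14 extends to time-dependent paths is therefore open.
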